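\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{The classification of 2-reflective modular forms via Weyl vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang classified the lattices $2U\oplus L(-1)$ which carry a 2-reflective modular form and for which $L$ has 2-roots: there are 51 of them. We give a short proof of his theorem, including the statements on weights and Weyl vectors, and of the classification in large rank. The proof uses neither Jacobi forms nor the converse theorem for Borcherds products. The Weyl vector is defined by winding numbers, and one bound on the discriminant group of $L$ replaces the nonexistence arguments for individual Jacobi forms.
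\end{abstract}

\maketitle

\section{Introduction}

A non-constant holomorphic modular form attached to an even lattice $M$ of signature $(2,n)$, $n\geq 3$, is 2-reflective if all its zeros lie on hyperplanes orthogonal to vectors of norm $-2$. The lattice $M$ is then called 2-reflective as well. The basic example is the form $\Phi_{12}$ of Borcherds \cite{Bor95} on the even unimodular lattice $\II_{2,26}$. Such forms occur as denominators of Lorentzian Kac--Moody algebras \cite{GN98,GN18} and as discriminants of families of K3 surfaces \cite{BKPS98}, and they produce arithmetic hyperbolic reflection groups \cite{Bor98}.

Gritsenko and Nikulin \cite{GN98} predicted that only finitely many lattices are 2-reflective, and Ma \cite{Ma17} proved this for $n\geq 7$. Explicit lists were found by Wang \cite{Wan21,Wan24,Wan23}. In this paper we give simpler proofs of the two theorems below. The first is \cite[Theorem 1.1]{Wan24} for $n\geq 14$ and \cite[Theorem 4.1]{Wan23} in general.

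\begin{theorem}\label{th:large}
For $n\geq 13$, the $2$-reflective lattices of signature $(2,n)$ are $\II_{2,18}$, $\II_{2,18}\oplus A_1(-1)$ and $\II_{2,26}$.
\end{theorem}

The second is the main theorem of \cite{Wan24} (Theorem 1.2 there). We write $U$ for the hyperbolic plane and $N_8$ for the Nikulin lattice, obtained from $8A_1$ by adjoining half the sum of its basis. As in \cite{Wan24}, modular forms are taken for the stable orthogonal group. The multiplicity of a form along the divisor $\cH_0$ of $(-2)$-vectors $r$ with $(r,M)=\ZZ$ is denoted by $\beta_0$.

\begin{theorem}\label{th:main}
Let $M=2U\oplus L(-1)$ be $2$-reflective. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $M\cong \II_{2,26}$.
\item[(b)] No lattice in the genus of $L$ has $2$-roots. Then each $2$-reflective modular form for $M$ has weight $12\beta_0$, and its Weyl vector has norm zero.
\item[(c)] In each lattice of the genus of $L$, the $2$-roots span a sublattice of full rank. Then $L$ lies in the genus of $N_8$ or of one of the following $49$ lattices $R\oplus mA_1$:
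\[
\begin{array}{l|l}
m & R\\
\hline
1\leq m\leq 8 & 0\\
0\leq m\leq 5 & D_4\\
0\leq m\leq 2 & A_2,\quad A_3,\quad D_6,\quad E_8\\
0\leq m\leq 1 & 2A_2,\quad A_4,\quad A_5,\quad 2D_4,\quad D_5,\quad D_8,\quad E_6,\quad E_7,\quad 2E_8\\
m=0 & 3A_2,\quad 2A_3,\quad A_6,\quad A_7,\quad D_7
\end{array}
\]
\end{itemize}
Conversely, for each of the $50$ lattices $L$ in {\rm (c)}, the lattice $2U\oplus L(-1)$ carries a $2$-reflective modular form whose Weyl vector has positive norm, and $U\oplus L(-1)$ is hyperbolic $2$-reflective.
\end{theorem}

The proof in \cite{Wan24} starts from Bruinier's converse theorem \cite{Bru02}, which turns the modular form into a Jacobi form. The rank is bounded by means of differential operators and, in signature $(2,19)$, Wirthm\"uller's structure theorem. The remaining candidates are excluded individually, with the help of auxiliary Jacobi forms of small weight, theta blocks and a bound of Scheithauer. The later paper \cite{Wan23} shortens the proof of Theorem \ref{th:large}, but it rests on the same Jacobi form analysis and uses Theorem \ref{th:main} as an input in smaller rank.

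Our proof takes place in the hyperbolic lattice $U\oplus L(-1)$. A 2-reflective form has no zeros far out in a Weyl chamber, and its winding numbers there define a Weyl vector $\rho$. The products of $\rho$ with the simple roots are given by the multiplicities of the zeros, and this restricts the root system of $L$. The main new step is Proposition \ref{prop:holes}: under an explicit inequality, every class of order greater than $2$ in $L^\vee/L$ contains a vector of norm at most $2$. This one condition cuts out exactly the lattices of the list which are not 2-elementary. From the theory of modular forms we need only the Koecher principle, the valence formula for $\SL_2(\ZZ)$ and the existence of $\Phi_{12}$. The classification of hyperbolic 2-reflective lattices is not used.

Several ideas are borrowed, and we prove them in the form needed. Weyl vectors were attached to arbitrary reflective forms by Looijenga \cite[\S 5]{Loo03}; compare \cite{GN98} and \cite[Theorem 12.1]{Bor98}. The conclusions of Proposition \ref{prop:span} and Corollary \ref{cor:Coxeter} were obtained with Jacobi forms in \cite[Theorem 6.2 and \S 7]{Wan24}. Bounding the heights of simple roots by a Weyl vector is Conway's method for $\II_{1,25}$ \cite[Chapter 27]{CS99}, and Borcherds \cite{Bor85} read off the covering radius of the Leech lattice from its simple roots. The device of splitting off $E_8$ in \S\ref{sec:large} comes from \cite{Wan23}. The forms of \S\ref{sec:pullback} are quasi pull-backs of the kind used in \cite{GN18,Gri18,Wan24}; we only verify them all at once.

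Sections \ref{sec:lattices} and \ref{sec:forms} collect standard facts. Weyl vectors are studied in \S\ref{sec:Weyl}, the modular forms are constructed in \S\ref{sec:pullback}, and both theorems are proved in \S\ref{sec:classification}.

\section{Lattices and discriminant forms}\label{sec:lattices}

All lattices are even. A \emph{root} is a vector of norm $2$ in a positive-definite lattice, or of norm $-2$ in an indefinite one. In positive-definite lattices we write $x\cdot y$ and $|x|^2$, and in indefinite ones $(x,y)$ and $x^2$. Let $D(M)=M^\vee/M$ be the discriminant form of $M$, and let $l(D)$ be the least number of generators of $D$. We use the following facts.
\begin{itemize}
\item[(L1)] If $p,q\geq 0$, the signature of $D$ is $p-q$ modulo $8$, and $p+q>l(D)$, then some lattice of signature $(p,q)$ has discriminant form $D$ \cite[Corollary 1.10.2]{Nik80}.
\item[(L2)] An indefinite lattice of rank at least $l(D)+2$ is determined by its signature and its discriminant form $D$ \cite[Corollary 1.13.3]{Nik80}. In particular $U\oplus L(-1)$ depends only on the genus of $L$.
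\item[(L3)] Call $M$ \emph{$2$-elementary} if $D(M)\cong(\ZZ/2)^a$. The genus of such a lattice is determined by its signature, by $a$, and by whether all norms in $M^\vee$ are integers \cite[Theorem 3.6.2]{Nik80}.
\item[(L4)] A non-degenerate rational quadratic space embeds in another one, with codimension at least $3$, as soon as it does so over $\RR$. The maximal even lattices on a rational quadratic space form one genus \cite[63:21, 66:3, 91:2]{OM63}.
\end{itemize}

The irreducible root lattices have the following Coxeter numbers $h$, discriminant groups, and minimal norms of non-zero classes \cite[Chapter 4]{CS99}.
\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|c|c|c|c|c}
 & A_k & D_k & E_6 & E_7 & E_8\\
\hline
h & k+1 & 2k-2 & 12 & 18 & 30\\
\text{group} & \ZZ/(k+1) & (\ZZ/2)^2\ (k\text{ even}),\ \ZZ/4\ (k\text{ odd}) & \ZZ/3 & \ZZ/2 & 0\\
\text{minima} & \frac{i(k+1-i)}{k+1}\ (1\leq i\leq k) & \frac k4,\ 1,\ \frac k4 & \frac43,\ \frac43 & \frac32 &
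\end{array}
\]
For a root lattice $R$, let $d(R)$ be the largest minimal norm of a class of $D(R)$. If $R$ is not 2-elementary, let $d'(R)$ be the largest minimal norm of a class of order greater than $2$. Minimal norms add in orthogonal sums, so both numbers can be read from this table.

In an irreducible root lattice $R$, the highest root is a sum of $h-1$ simple roots, and the vector having product $1$ with every simple root has norm $h(h+1)\rank(R)/12$. For any root lattice $R$, the closed fundamental alcove meets each orbit of the affine Weyl group exactly once. Hence it meets every class of $R^\vee/R$, and it meets $R$ only in $0$.

Now let $S$ be a lattice of signature $(1,n-1)$, let $V^+$ be one half of its cone of vectors of positive norm, and let $W$ be generated by the reflections $\sigma_r(x)=x+(x,r)r$ in its roots. One calls $S$ \emph{hyperbolic $2$-reflective} if $W$ has finite index in $\Orth(S)$. The mirrors $r^\perp$ cut $V^+$ into open chambers, which $W$ permutes transitively. Fix a chamber $C$. A root is \emph{positive} if it has positive product with $C$, and \emph{simple} if moreover its mirror is a wall of $C$. Distinct simple roots have non-negative product. We need two more standard properties (see \cite[Chapters 1, 3, 5]{Kac90}).
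\begin{itemize}
\item[(R1)] Every positive root is a sum of simple roots which cannot be divided into two non-empty mutually orthogonal families.
\item[(R2)] For $Y\in C$ and $g\in W$, the vector $gY-Y$ is a non-negative combination of simple roots.
\end{itemize}

\section{Reflective modular forms}\label{sec:forms}

Let $M$ have signature $(2,n)$ with $n\geq 3$, and let $\cD(M)$ be a component of
\[
\{[\cZ]\in\PP(M\otimes\CC): (\cZ,\cZ)=0,\ (\cZ,\overline{\cZ})>0\}.
\]
Let $\Orth^+(M)$ be its stabilizer in $\Orth(M)$. The stable orthogonal group $\widetilde\Orth^+(M)$ consists of the elements of $\Orth^+(M)$ acting trivially on $D(M)$. A modular form of weight $k$ is a holomorphic function on the cone over $\cD(M)$ which is homogeneous of degree $-k$ and transforms by a character under a subgroup of finite index in $\Orth^+(M)$. The character has finite order, since these groups have Kazhdan's property (T). Non-constant forms have positive weight. Multiplying together finitely many translates of a 2-reflective form gives one for $\widetilde\Orth^+(M)$, so the choice of group does not affect which lattices are 2-reflective.

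Call a root $r$ \emph{odd} if $(r,M)=\ZZ$ and \emph{even} if $(r,M)=2\ZZ$. Until the end of \S\ref{sec:Weyl}, we put
\[
M=U\oplus S,\qquad S=U\oplus L(-1),
\]
and $F$ is a 2-reflective form of weight $k$ for $\widetilde\Orth^+(M)$. By the Eichler criterion \cite[Proposition 3.3]{GHS09}, the odd roots form one orbit of this group. So $F$ has the same multiplicity $\beta_0\geq 0$ along all their hyperplanes.

Let $e,f$ be the standard isotropic basis of the first copy of $U$. Through the map $Z\mapsto -\frac12Z^2e+f+Z$, we regard $F$ as a function of $Z=X+iY$ with $X\in S\otimes\RR$ and $Y\in V^+$. Up to roots of unity it is invariant under translations by $S$, and under the group $\widetilde\Orth^+(S)\supset W$ of isometries which preserve $V^+$ and act trivially on $D(S)$. The Koecher principle says that
\begin{equation}\label{eq:Koecher}
F(Z)=\sum_{\ell\in \overline{V^+}}a(\ell)\exp\bigl(2\pi i(\ell,Z)\bigr).
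\end{equation}

\begin{lemma}\label{lem:zeros}
In the region $Y^2>2$, the form $F$ vanishes only on hyperplanes $(Z,r)=j$, where $r$ is a root of $S$ and $j\in\ZZ$. Its multiplicity is $\beta_0$ for odd $j$, and a number $\beta(r)\geq 0$ independent of $j$ for even $j$. If $r$ is odd, then $\beta(r)=\beta_0$.
\end{lemma}

\begin{proof}
The hyperplane of a root $ae+bf+s$ with $b\neq0$ has the equation $(Z-s/b)^2=-2/b^2$. On it $X-s/b$ is orthogonal to $Y$, so $Y^2=(X-s/b)^2+2/b^2\leq 2$. The other roots are the vectors $r-je$, with hyperplanes $(Z,r)=j$. Such a root is odd unless both $r$ and $j$ are even. In that case its hyperplane is a translate of $(Z,r)=0$ by a vector of $S$.
\end{proof}

For a root $r$ of $S$ we set $\mu(r)=\frac12(\beta_0+\beta(r))\geq 0$. This function is $W$-invariant and equals $\beta_0$ on odd roots.

\section{Weyl vectors}\label{sec:Weyl}

\subsection{The Weyl vector of a chamber}
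Let $C$ be a chamber. The set $\{Y\in C: Y^2>2\}$ is convex, and by Lemma \ref{lem:zeros} the form $F$ has a holomorphic logarithm on the tube over it. For $s\in S$, the difference $\log F(Z+s)-\log F(Z)$ is a constant in $2\pi i\QQ$ which is additive in $s$. So there is a unique $\rho=\rho(C)\in S\otimes\QQ$ such that
\[
\log F(Z)-2\pi i(\rho,Z)\quad\text{is $S$-periodic on this tube.}
\]
We call $\rho$ the \emph{Weyl vector} of $F$. For a Borcherds product it is the usual Weyl vector, as one sees by taking the logarithm of the product expansion. Clearly $\rho(gC)=g\rho(C)$ for $g\in\widetilde\Orth^+(S)$, so $\rho^2$ does not depend on $C$. The mean over $X$ of a periodic holomorphic function does not depend on $Y$. Therefore, with $dX$ of total mass $1$,
\begin{equation}\label{eq:mean}
\int_{(S\otimes\RR)/S}\log|F(X+iY)|\,dX=\mathrm{const}-2\pi(\rho,Y)\qquad (Y\in C,\ Y^2>2).
\end{equation}

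\begin{proposition}\label{prop:Weyl}
We have $(\rho,r)=\mu(r)$ for every simple root $r$, and $\rho\in\overline{V^+}$. If $\rho^2>0$, then $S$ is hyperbolic $2$-reflective.
\end{proposition}

\begin{proof}
Let $r$ be simple and put
\[
P(Z)=\bigl(1-\exp(\pi i(Z,r))\bigr)^{\beta(r)}\bigl(1+\exp(\pi i(Z,r))\bigr)^{\beta_0}.
\]
This function is $S$-periodic, whether $r$ is odd or even. Take a small ball in the region $Y^2>2$ around a general point of the wall $r^\perp$ of $C$. By Lemma \ref{lem:zeros}, $F/P$ is holomorphic without zeros on the tube over this ball, so its logarithm has the same periods on both sides of the wall. Where $(Y,r)>0$, the function $\log P$ is periodic. Where $(Y,r)<0$, the function $\log P-2\pi i\mu(r)(Z,r)$ is periodic. Hence $\rho(\sigma_rC)=\rho+\mu(r)r$. Since also $\rho(\sigma_rC)=\sigma_r\rho=\rho+(\rho,r)r$, the first claim follows.

By \eqref{eq:Koecher}, $F(X+itY)$ is bounded for $t\geq1$. So \eqref{eq:mean} gives $(\rho,Y)\geq0$ for $Y\in C$. By (R2) and the first claim, the same holds on every chamber. Thus $\rho\in\overline{V^+}$.

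The stabilizer of $C$ in $\widetilde\Orth^+(S)$ fixes $\rho$, so it is finite if $\rho^2>0$. As $W$ is transitive on chambers, it then has finite index in $\widetilde\Orth^+(S)$, and hence in $\Orth(S)$.
\end{proof}

\subsection{The chamber at the cusp}
We write vectors of $S\otimes\RR$ as $(a,v,b)$ with $v\in L\otimes\RR$ and norm $2ab-|v|^2$. Put $z=(0,0,1)$. The \emph{height} of $(a,v,b)$ is its product $a$ with $z$; we take it to be positive on $V^+$. For any two vectors $y=(c,u,t)$ and $r=(a,v,b)$, expanding both sides shows that
\begin{equation}\label{eq:identity}
2ac\,(y,r)=a^2y^2+c^2r^2+|au-cv|^2 .
\end{equation}
So every root of positive height has positive product with the set $B=\{y\in V^+: y^2>2(y,z)^2\}$. Only mirrors of roots of height zero meet $B$.

Choose simple roots $\alpha_i$ for the root system of $L$, which may be empty, and let $\theta_j$ be the highest roots of its components. Let
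\[
A=\{x\in L\otimes\RR:\ \alpha_i\cdot x>0,\ \theta_j\cdot x<1\ \text{for all } i,j\}
\]
be the fundamental alcove. From now on $C$ is the chamber containing $\{(c,u,t)\in B: u/c\in A\}$. Then $z\in\overline C$, and the simple roots of height zero are the affine simple roots $(0,-\alpha_i,0)$ and $(0,\theta_j,1)$.

The odd root $r_0=(1,0,-1)$ is simple as well. Indeed, $(1,0,1)$ lies in $\overline C$, and the roots orthogonal to this point are $\pm r_0$ and the roots $(0,\alpha,0)$, which are perpendicular to $r_0$. From $(\rho,r_0)=\beta_0$ we get
\begin{equation}\label{eq:shape}
\rho=(c,\ *\ ,c+\beta_0),\qquad c=(\rho,z)\geq0.
\end{equation}

\begin{proposition}\label{prop:span}
If $L$ has no roots, then $\rho=\beta_0z$ and $k=12\beta_0$. If $L$ has roots, then they span $L\otimes\RR$ and $(\rho,z)>0$.
\end{proposition}

\begin{proof}
Suppose that some non-zero $u\in L$ is orthogonal to all roots of $L$. The map
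\[
(a,v,b)\longmapsto \bigl(a,\ v+au,\ b+u\cdot v+\tfrac12a|u|^2\bigr)
\]
lies in $\widetilde\Orth^+(S)$. It preserves $B$, and $A+u=A$, so it preserves $C$. Hence it fixes $\rho$, which forces $(\rho,z)=0$.

It remains to prove that if $(\rho,z)=0$, then $\rho=\beta_0z$, $k=12\beta_0$ and $L$ has no roots. The first equality follows from \eqref{eq:shape} and $\rho^2\geq0$. It shows that $\mu$ vanishes on the simple roots of height zero, hence on all roots of height zero. So $F$ has no zeros with $Y\in B$ and $Y^2>2$.

Write $Z=(\tau,\mathfrak z,\omega)$. By \eqref{eq:Koecher}, as $t\to\infty$ the functions $F(Z+itz)$ converge locally uniformly to a function $\psi(\tau)$. This is the image of $F$ under the Siegel operator, a modular form of weight $k$ with character for $\SL_2(\ZZ)$. It is not identically zero, because the mean \eqref{eq:mean} is constant along $Y+tz$. By Hurwitz's theorem $\psi$ has no zeros in the upper half-plane. Its order at infinity is therefore its winding number along $\tau\mapsto\tau+1$, which equals that of $F$, namely $(\rho,(1,0,0))=\beta_0$. The valence formula gives $k=12\beta_0$. In particular $\beta_0>0$, so $\mu$ vanishes on no root. Hence there are no roots of height zero, that is, $L$ has no roots.
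\end{proof}

A root $\alpha\in L$ with $\alpha\cdot L=2\ZZ$ spans an orthogonal summand. So we can write
\begin{equation}\label{eq:split}
L=L_0\oplus mA_1,\qquad \alpha\cdot L_0=\ZZ\ \text{ for all roots $\alpha$ of $L_0$}.
\end{equation}
Let $R$ be the sublattice generated by the roots of $L_0$, and put $n_0=\rank(L_0)$.

\begin{corollary}\label{cor:Coxeter}
Suppose that $L$ has roots and $L_0\neq0$. Then $R$ has rank $n_0$, all its components have the same Coxeter number $h$, and $\beta_0>0$. Moreover $\rho=\beta_0(h,\xi,h+1)$, where
\begin{equation}\label{eq:xi}
|\xi|^2=\frac{n_0h(h+1)}{12}+\frac{m(h-1)^2}{2}\leq 2h(h+1).
\end{equation}
\end{corollary}

\begin{proof}
The rank is given by Proposition \ref{prop:span}. Take a component of $R$ with Coxeter number $h$. Its affine simple roots are odd, and $z$ is a sum of $h$ of them. So $0<(\rho,z)=h\beta_0$. Thus $\beta_0>0$ and $h$ does not depend on the component, and \eqref{eq:shape} gives the form of $\rho$. We have $\xi\cdot\alpha_i=1$ for the simple roots of $R$. If $\alpha$ is the positive root of a summand $A_1$, then $(0,\alpha,1)$ is odd and simple, so $\xi\cdot\alpha=h-1$. This gives $|\xi|^2$. The inequality says that $\rho^2\geq0$.
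\end{proof}

\section{Quasi pull-backs of modular forms}\label{sec:pullback}

The next lemma is the quasi pull-back construction of \cite{BKPS98}. The case of overlattices is \cite[Lemma 2.3]{Ma17}.

\begin{lemma}\label{lem:pullback}
Let $M'$ be $2$-reflective, and let $M\subset M'\otimes\QQ$ be a lattice of signature $(2,n)$ with $n\geq3$. Suppose that whenever the orthogonal projection of a root of $M'$ to $M\otimes\QQ$ has negative norm, it is proportional to a root of $M$. Then $M$ is $2$-reflective. This applies if $M$ is an overlattice of $M'$, or if $M'=M\oplus A_1(-1)$.
\end{lemma}

\begin{proof}
Let $F'$ be a 2-reflective form for $M'$. Finitely many pairs of roots $\pm r$ of $M'$ are orthogonal to $M$. For each pair, divide $F'$ by the highest possible power of $(\cZ,r)$, and then restrict to the cone over $\cD(M)$. The result is non-zero and has positive weight. It is modular for the subgroup of finite index in $\Orth^+(M)$ whose elements, extended by the identity on $M^\perp$, lie in the group of $F'$. Its zeros lie on hyperplanes orthogonal to non-zero projections of roots of $M'$, and such a hyperplane meets $\cD(M)$ only if the projection has negative norm. In the two special cases, a projection of negative norm is itself a root of $M$.
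\end{proof}

Table \ref{tab:data} lists the lattices $R$ of Theorem \ref{th:main} with the largest permitted $m$; the 2-elementary ones are on the right. In each row, $N$ is a Niemeier lattice, named by its root system \cite[Chapter 18]{CS99}.

\begin{table}[ht]
\caption{The lattices $R\oplus mA_1$}\label{tab:data}
\renewcommand\arraystretch{1.15}
\[
\begin{array}[t]{|c|c|c|c|c|}
\hline
R & m\leq & d'(R) & d(R) & N\\
\hline
A_2 & 2 & 2/3 & 2/3 & 12A_2\\
2A_2 & 1 & 4/3 & 4/3 & 12A_2\\
3A_2 & 0 & 2 & 2 & 12A_2\\
A_3 & 2 & 3/4 & 1 & 8A_3\\
2A_3 & 0 & 7/4 & 2 & 8A_3\\
A_4 & 1 & 6/5 & 6/5 & 6A_4\\
A_5 & 1 & 4/3 & 3/2 & 4A_5\oplus D_4\\
A_6 & 0 & 12/7 & 12/7 & 4A_6\\
A_7 & 0 & 15/8 & 2 & 2A_7\oplus 2D_5\\
D_5 & 1 & 5/4 & 5/4 & 2A_7\oplus 2D_5\\
D_7 & 0 & 7/4 & 7/4 & A_{11}\oplus D_7\oplus E_6\\
E_6 & 1 & 4/3 & 4/3 & 4E_6\\
\hline
\end{array}
\qquad
\begin{array}[t]{|c|c|c|c|}
\hline
R & m\leq & d(R) & N\\
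\hline
0 & 8 & 0 & 8A_3\\
D_4 & 5 & 1 & 6D_4\\
2D_4 & 1 & 2 & 6D_4\\
D_6 & 2 & 3/2 & 4D_6\\
D_8 & 1 & 2 & 3D_8\\
E_7 & 1 & 3/2 & 2E_7\oplus D_{10}\\
E_8 & 2 & 0 & 3E_8\\
2E_8 & 1 & 0 & 3E_8\\
\hline
\end{array}
\]
\end{table}

\begin{proposition}\label{prop:existence}
For each of the $50$ lattices $L$ of Theorem \ref{th:main}, the lattice $M=2U\oplus L(-1)$ has a $2$-reflective form with $\rho^2>0$.
\end{proposition}

\begin{proof}
\textbf{(1) Existence.} As $N_8$ is an overlattice of $8A_1$, we may assume $L=R\oplus mA_1$. Embed $R$ in $N$ as a sum of components of the root system, and put the $m$ copies of $A_1$ in $m$ different remaining components. Then $M\subset 2U\oplus N(-1)=\II_{2,26}$. The form $\Phi_{12}$ is modular for $\Orth^+(\II_{2,26})$, and its divisor consists of the hyperplanes of all roots, with multiplicity one \cite{Bor95}. We check the hypothesis of Lemma \ref{lem:pullback}.

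Let $x\in N$ be the $N$-component of a root of $\II_{2,26}$, and write $x=\ell+y$ with $\ell\in L^\vee$ and $y\perp L$. The projection of the root has norm $|y|^2-2$. It suffices to show that, for $x\in N$,
\begin{equation}\label{eq:claim}
|y|^2<2\quad\Longrightarrow\quad x\in L,\quad\text{or}\quad |y|^2=\tfrac32\ \text{ and }\ 2\ell\in L,
\end{equation}
because the projection is then a root of $M$ or half of one. This statement depends only on $x$ modulo $L$. So we take $\ell$ shortest in its class, and then $|\ell|^2\leq d(R)+m/2$.

If $|\ell|^2\leq2$, then $|x|^2<4$, so $x$ is zero or a root not orthogonal to $L$. A root lies in a single component. Hence either $x\in L$, or $\ell$ is half a root of one summand $A_1$ and $|y|^2=3/2$. This settles the left half of the table, where $d(R)+m/2\leq2$.

In the right half we have $2\ell\in L$ and $|\ell|^2\in\frac12\ZZ$. If $|\ell|^2=5/2$, then $|x|^2=4$ and \eqref{eq:claim} holds. So we need only $|\ell|^2\leq5/2$, and this follows from the table unless $R=D_4$ or $R=0$. In these two cases let $j$ be the number of summands $A_1$ on which $\ell$ is non-zero; each contributes $1/2$ to $|\ell|^2$. On the $j$ corresponding components, $x$ projects to non-zero vectors of $D_4^\vee$ or $A_3^\vee$, which have norm at least $1$ or $3/4$ respectively. For $R=D_4$ this gives $j/2\leq|y|^2<2$, so $|\ell|^2\leq1+3/2$. For $R=0$ we have $|x|^2<4+2$, so $3j/4\leq|x|^2\leq4$ and $j\leq5$. This proves \eqref{eq:claim}.

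\smallskip
\textbf{(2) The Weyl vector.} If $L\neq mA_1$, then by Corollary \ref{cor:Coxeter} every 2-reflective form satisfies
\[
\rho^2/\beta_0^2=2h(h+1)-|\xi|^2\geq \tfrac1{12}h(h+1)(24-n_0-6m).
\]
The right side is positive except for $D_4\oplus4A_1$ and $D_4\oplus5A_1$, and there the left side is $70-25m/2>0$.

For $L=mA_1$ we use the form constructed in (1). It is modular for $\widetilde\Orth^+(M)$, since elements of this group extend by the identity on $M^\perp$ to $\II_{2,26}$. Its multiplicity along $r^\perp$ is the number of roots of $\II_{2,26}$ projecting to $r$ or $r/2$. This is $1$ for odd $r$, as then $r/2\notin M^\vee$. It is $5$ for $r=(0,\alpha,0)$, as five roots of $A_3$ have positive product with a given root $\alpha$. Thus the affine simple roots $(0,\alpha_i,1)$ and $(0,-\alpha_i,0)$, whose sum is $z$, have $\mu=1$ and $\mu=3$. Therefore $\rho=(4,\frac32\sum\alpha_i,5)$ and $\rho^2=40-9m/2>0$.
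\end{proof}

\section{Classification of 2-reflective modular forms}\label{sec:classification}

\subsection{Lattices of large rank}\label{sec:large}

\begin{lemma}\label{lem:E8}
Let $2U\oplus L(-1)$ be $2$-reflective, and suppose that $L$ has a summand $E_8$. Then $L$ is $E_8\oplus mA_1$ with $m\leq2$, or $2E_8\oplus mA_1$ with $m\leq1$, or a lattice of rank $24$ with root system $3E_8$ or $E_8\oplus D_{16}$.
\end{lemma}

\begin{proof}
Here $h=30$, and \eqref{eq:xi} reads $841m\leq155(24-n_0)$. So $n_0\leq24$, and the components of $R$ are $E_8$ or $D_{16}$. For $n_0=8,16,24$ we get $m\leq2,1,0$ respectively. In the first two cases $R$ is unimodular, so $L_0=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
The three lattices are 2-reflective by \S\ref{sec:pullback}. Conversely, let $M$ be 2-reflective with $n\geq13$, and let $M_1$ be a maximal even overlattice. By (L4), $M\otimes\QQ$ contains $(2U\oplus E_8(-1))\otimes\QQ$, and $M_1$ lies in the genus of $2U\oplus E_8(-1)\oplus K$, where $K$ is a maximal lattice on the orthogonal complement. By (L2) these two lattices are isomorphic. Lemmas \ref{lem:pullback} and \ref{lem:E8} now show that $M_1$ is one of the three lattices of the theorem, because $D_{16}$ is not maximal and its proper overlattices are unimodular.

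If $M\neq M_1$, choose $M\subset M_2\subset M_1$ with $[M_1:M_2]=p$ prime. Then $M_2$ is 2-reflective and $D(M_2)$ has order $p^2$ or $2p^2$, so $l(D(M_2))\leq3$. By (L1) and (L2), $M_2\cong2U\oplus L(-1)$, where $L$ has a summand $E_8$ if $n=18,19$ and a summand $2E_8$ if $n=26$. Lemma \ref{lem:E8} gives $|D(M_2)|\leq2$, a contradiction.
\end{proof}

\subsection{A bound on the discriminant group}

\begin{proposition}\label{prop:holes}
Let $2U\oplus L(-1)$ be $2$-reflective, where $L=R\oplus mA_1$ and $R\neq0$ is a root lattice without components $A_1$. In the notation of Corollary \ref{cor:Coxeter}, assume that
\begin{equation}\label{eq:small}
|\xi|^2<\tfrac32h^2+h.
\end{equation}
Then every class of order greater than $2$ in $L^\vee/L$ contains a vector of norm at most $2$.
\end{proposition}

\begin{proof}
\textbf{(1) The only odd simple root of positive height is $r_0$.} Put $\rho'=\rho/\beta_0=(h,\xi,h+1)$. By \eqref{eq:small} we have $\rho'^2>h+h^2/2$. An odd simple root $r=(a,v,b)$ satisfies $(\rho',r)=1$, so \eqref{eq:identity} gives $2ah\geq a^2\rho'^2-2h^2$. For $a\geq2$ this would imply $\rho'^2\leq h+h^2/2$. For $a=1$, the products of $r$ with the affine simple roots are non-negative, which means that $v\in\overline A$. As $\overline A\cap L=\{0\}$, we get $r=r_0$.

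\smallskip
Suppose now that the proposition fails for some class, and let $\lambda$ represent it in $\overline A$. Then $|\lambda|^2>2$ and $2\lambda\notin L$. Consider the isotropic vector $w$ and the linear map $\pi$ given by
\[
w=\bigl(1,\lambda,\tfrac12|\lambda|^2\bigr),\qquad \pi(a,v,b)=v-a\lambda .
\]
For $x,x'\in w^\perp$ we have $(x,x')=-\pi(x)\cdot\pi(x')$.

\smallskip
\textbf{(2) Every simple root $r$ has $(w,r)\geq0$. If equality holds and $r$ has positive height, then $\pi(r)\perp R$.} For roots of height zero this holds because $\lambda\in\overline A$. Next, $(w,r_0)=\frac12|\lambda|^2-1>0$. By (1), any other simple root is even, so it has the form $r=2(a,s,b)$ with
\[
a,b\in\ZZ,\quad a\geq1,\quad s\in L^\vee,\quad 2s\in L,\quad |s|^2-2ab=\tfrac12 .
\]
Applying \eqref{eq:identity} to $w$ and $r/2$ gives
\[
a\,(w,r)=|s-a\lambda|^2-\tfrac12 .
\]
If $s=a\lambda$, then $1=2|s|^2-4ab=a(2s\cdot\lambda-4b)$ with $2s\cdot\lambda\in\ZZ$. This forces $a=1$ and $2\lambda=2s\in L$, which is excluded. So $s-a\lambda=\frac12\pi(r)$ is a non-zero vector of $L^\vee=R^\vee\oplus mA_1^\vee$. By the table in \S\ref{sec:lattices} its norm is at least $1/2$, and at least $2/3$ unless it is orthogonal to $R$. This proves (2).

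\smallskip
\textbf{(3) Contradiction.} By (2), the simple roots $r$ orthogonal to $w$ fall into two mutually orthogonal families: those of height zero with $\pi(r)\in R$, and those with $\pi(r)\perp R$. Choose a root $\alpha$ of $R$ and an integer $j>0$ with $jw\in S$. Then
\[
r^*=(0,\alpha,\alpha\cdot\lambda)+jw
\]
is a root orthogonal to $w$. It has height $j$, so it is positive. Write it as a sum of simple roots as in (R1). By (2) every summand is orthogonal to $w$, so all summands belong to the same family. It cannot be the first family, as $r^*$ has positive height. It cannot be the second, as $\pi(r^*)=\alpha$.
\end{proof}

\subsection{Lattices of small rank}

\begin{theorem}\label{th:small}
Let $2U\oplus L(-1)$ be $2$-reflective, where $L$ has roots and $\rank(L)\leq10$. Then $L$ lies in the genus of one of the lattices of Theorem \ref{th:main}\,{\rm (c)}.
\end{theorem}

\begin{proof}
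Write $L=L_0\oplus mA_1$ as in \eqref{eq:split}, and apply Corollary \ref{cor:Coxeter} if $L_0\neq0$.

\smallskip
\textbf{(1) Either $L_0=R$ or $L_0=N_8$.} A non-zero class of $L_0/R$ contains no roots, so its minimal norm is an even integer at least $4$. If $h\geq3$, the table in \S\ref{sec:lattices} gives $d(R)\leq n_0/3<4$, so $L_0=R$. If $h=2$, then $R=n_0A_1$, and $L_0/R$ is a binary code of length at most $10$ whose non-zero words have weight $8$. Two such words differ in at most four places, so there is at most one. As $L_0$ has no summand $A_1$, it is $N_8$.

\smallskip
\textbf{(2) The case where $L$ is not $2$-elementary.} Since $N_8$ is 2-elementary, we have $L=R\oplus mA_1$ with $R$ not 2-elementary and $h\geq3$. The components of $R$ have a common Coxeter number and $\rank(R)\leq10$. So $R$ appears in the left half of Table \ref{tab:data} or in the following list, where $d'(R)>2$.
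\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|ccccccccccc}
R & 4A_2 & 5A_2 & 3A_3 & 2A_4 & 2A_5 & A_5\oplus D_4 & 2D_5 & A_8 & A_9 & A_{10} & D_9\\
\hline
d'(R) & \frac83 & \frac{10}3 & \frac{11}4 & \frac{12}5 & \frac{17}6 & \frac73 & \frac52 & \frac{20}9 & \frac{12}5 & \frac{30}{11} & \frac94
\end{array}
\]
The left half of Table \ref{tab:data} therefore consists exactly of the solutions of
\begin{equation}\label{eq:criterion}
d'(L)=d'(R)+\tfrac m2\leq2 .
\end{equation}
Suppose that \eqref{eq:criterion} fails. By Lemma \ref{lem:pullback} we may remove copies of $A_1$ until $m\geq0$ is minimal with this property. We check \eqref{eq:small} by means of \eqref{eq:xi}.
\begin{itemize}
\item If $m\leq1$, then $|\xi|^2<h(h+1)+\frac12h^2$ because $n_0\leq10$.
\item If $m=2$, then $d'(R)\leq3/2$ by minimality. So $n_0\leq6$ and $|\xi|^2<\frac12h(h+1)+h^2$.
\item If $m\geq3$, then $d'(R)\leq1$, so $R=A_2$ or $A_3$, and $m=3$. Now \eqref{eq:small} reads $8<\frac{33}2$ or $\frac{37}2<28$.
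\end{itemize}
Thus Proposition \ref{prop:holes} applies and gives \eqref{eq:criterion}, a contradiction.

\smallskip
\textbf{(3) The case where $L$ is $2$-elementary.} Here $L_0$ is one of
\[
0,\quad N_8,\quad D_4,\quad 2D_4,\quad D_6,\quad D_8,\quad D_{10},\quad E_7,\quad E_8 .
\]
If $\rank(L)\leq8$, then $L$ is in the list. In ranks $9$ and $10$, either $m\geq1$ or $L=D_{10}$, so $L^\vee$ has a vector of non-integral norm. By (L3) the genus of $L$ is then determined by its rank and by $|D(L)|=2^a$.

In rank $9$, the values $a=1,3,5,7$ give the genera of
\[
E_8\oplus A_1,\quad D_8\oplus A_1,\quad 2D_4\oplus A_1,\quad D_4\oplus5A_1,
\]
which are in the list. The last three contain $E_7\oplus2A_1$, $D_6\oplus3A_1$ and $N_8\oplus A_1$ respectively. For $a=9$ the genus contains $E_8(2)\oplus A_1$. Its roots span only a line, so it is excluded by Proposition \ref{prop:span}.

In rank $10$, the value $a=2$ gives the genus of $E_8\oplus2A_1$ and $D_{10}$, which is in the list. The values $a=4,6,8,10$ give the genera of
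\[
D_4\oplus D_6\ \supset\ 2D_4\oplus2A_1\ \supset\ D_4\oplus6A_1\ \supset\ 10A_1 .
\]
The first is excluded by Corollary \ref{cor:Coxeter}, since $D_4$ and $D_6$ have different Coxeter numbers. The others are then excluded by Lemma \ref{lem:pullback}.
\end{proof}

\subsection{Final classification}

\begin{proof}[Proof of Theorem \ref{th:main}]
The converse statement follows from Propositions \ref{prop:existence} and \ref{prop:Weyl}.

Let $M=2U\oplus L(-1)$ be 2-reflective. If no lattice in the genus of $L$ has roots, Proposition \ref{prop:span} gives (b). Otherwise we may assume by (L2) that $L$ has roots. We apply Theorem \ref{th:large} if $\rank(L)\geq11$ and Theorem \ref{th:small} if $\rank(L)\leq10$. Either $M\cong\II_{2,26}$, or $L$ lies in one of the $50$ genera.

In the latter case let $L'$ be any lattice in that genus. By (L2) we have $U\oplus L'(-1)\cong U\oplus L(-1)$, so by Proposition \ref{prop:existence} the lattice $2U\oplus L'(-1)$ has a 2-reflective form with $\rho^2>0$. Proposition \ref{prop:span} shows that $L'$ has roots and that they span $L'\otimes\RR$. This gives (c).

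The three cases exclude one another, because the genus belonging to $\II_{2,26}$ contains both the Leech lattice and $3E_8$.
\end{proof}

\end{document}
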